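\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Non-Commuting Sets of Qudit Pauli Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pauli operators on $n$ qudits of dimension $d$ are indexed by the vectors
of $\Z_d^{2n}$, and two of them commute exactly when the symplectic product of
their indices vanishes. Let $N_d(n)$ be the largest number of these operators
no two of which commute. How fast does $N_d(n)$ grow when $d$ is fixed? We show
that the growth is polynomial if and only if $d$ is a prime power, and that in
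this case $N_d(n)=n^{d-1-o(1)}$. The main step is a construction of
skew-symmetric $N\times N$ matrices of rank $N^{1/m+o(1)}$ whose entries above
the diagonal lie in any prescribed set of $m$ consecutive positive integers.
It also shows that modulo any fixed odd prime, the smallest rank of the
skew-adjacency matrix of a tournament on $N$ vertices is $N^{1/2+o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Fix an integer $d\geq 2$ and put $\omega=e^{2\pi i/d}$. The shift and clock
operators act on the standard basis of $\mathbb{C}^d$ by $Xe_j=e_{j+1}$ and
$Ze_j=\omega^je_j$, for $j\in\Z_d$. The {\em Pauli operators} on $n$ qudits of
dimension $d$ are
$$
P(u)=X^{u_1}Z^{u_{n+1}}\otimes\cdots\otimes X^{u_n}Z^{u_{2n}},
\qquad u\in\Z_d^{2n}.
$$
They satisfy $P(u)P(v)=\omega^{[u,v]}P(v)P(u)$, where
$$
[u,v]=\sum_{i=1}^n (u_{n+i}v_i-u_iv_{n+i}).
$$
Call a set $S\subseteq\Z_d^{2n}$ {\em non-commuting} if $[u,v]\neq 0$ in $\Z_d$
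for all distinct $u,v\in S$, and let $N_d(n)$ be the largest size of such a
set.

For qubits it is classical that $N_2(n)=2n+1$, see \cite{Be,SB}. The problem
for arbitrary $d$, including composite $d$, was studied by Sarkar and Yoder
\cite{SY}. They solved it for one qudit, where the answer is
$\Psi(d)=d\prod_{p\mid d}(1+1/p)$, and deduced that
$N_d(n)\geq(\Psi(d)-1)n+1$. Computed values such as $N_4(2)=20$ improve the
constant in their bound, but it stays linear in $n$, and the general case was
left open.

For a prime $d=p$ the problem has also been studied under other names.
Non-commuting sets are then the partial ovoids of the symplectic polar space
$W(2n-1,p)$, and they correspond to sets of pairwise non-commuting elements in
an extraspecial group of order $p^{2n+1}$. Chin \cite{Ch} gave a linear lower
bound and an exponential upper bound for these groups, and the $p$-rank method
of Blokhuis and Moorhouse \cite{BM} gives $N_p(n)=O(n^{p-1})$. Paley
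tournaments show that the growth need not be linear. Indeed, for odd $k$ the
quadratic character of $x-y$ in $\F_{3^k}$ is skew-symmetric and equals
$\prod_{0\leq i<k}(x^{3^i}-y^{3^i})$, so it has rank at most $2^k$. This gives
$N_3(n)=\Omega(n^{\log_2 3})$.

We consider the asymptotic form of the problem of Sarkar and Yoder.

\begin{quest}
\label{q}
For which $d$ is $N_d(n)$ bounded by a polynomial in $n$? What is the exponent
of growth for these $d$?
\end{quest}

\subsection{Results}

Logarithms are in base $2$, and we write
$\Lambda(n)=\sqrt{\log n\,\log\log n}$. In all asymptotic statements $n$ (or
$N$) tends to infinity and the other parameters are fixed. The first two
theorems answer both parts of Question \ref{q}.

\begin{theo}
\label{tpower}
If $d$ is a prime power then
$$
n^{d-1}\,2^{-O_d(\Lambda(n))}\leq N_d(n)\leq\binom{2n+d-1}{d-1}.
$$
In particular, $N_d(n)=n^{d-1-o(1)}$.
\end{theo}

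\begin{theo}
\label{tcomp}
If $d$ has $s\geq 2$ distinct prime divisors, then there is a $c>0$ such that
for all large $n$,
$$
N_d(n)\geq 2^{\,c(\log n)^s/(\log\log n)^{s-1}}.
$$
\end{theo}

For example, $2n$ qubits and $n$ qudits of dimension $4$ have state spaces of
the same dimension, but $N_2(2n)=4n+1$ whereas $N_4(n)=n^{3-o(1)}$.

One can also restrict the commutation phases. Let $E_d(n)$ be the largest size
of a set $S\subseteq\Z_d^{2n}$ with $[u,v]=\pm1$ for all distinct $u,v\in S$.
The products of the members of such a set form the {\em skew-adjacency matrix}
of a tournament, that is, a skew-symmetric matrix with $0$ on the diagonal and
$\pm1$ elsewhere. Here the answer depends on the parity of $d$.

\begin{prop}
\label{ptour}
If $d$ is even then $E_d(n)\leq 2n+1$, and if $d$ is odd then
$E_d(n)=n^{2-o(1)}$. For every odd prime $p$, the minimum rank over $\F_p$ of
the skew-adjacency matrix of a tournament on $N$ vertices is $N^{1/2+o(1)}$.
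\end{prop}

The lower bounds in Theorem \ref{tpower} and Proposition \ref{ptour} come from
one statement about integer matrices.

\begin{theo}
\label{tmatrix}
Let $L\geq m\geq 1$ be integers, and let $r(N)$ be the minimum real rank of a
skew-symmetric $N\times N$ matrix all of whose entries above the diagonal
belong to $\{L-m+1,\ldots,L\}$. Then
$$
\Omega_m(N^{1/m})\leq r(N)\leq N^{1/m}\,2^{O_{m,L}(\Lambda(N))}.
$$
\end{theo}

\noindent
{\bf Remark:}\, For symmetric matrices with zero diagonal the case $L=m$ is
easy. The Hamming distances between the words of $\{1,\ldots,k\}^m$ form a
matrix of order $k^m$ and rank at most $mk$ whose entries off the diagonal lie
in $\{1,\ldots,m\}$. The difficulty is to obtain opposite signs on the two
sides of the diagonal, as the sign pattern itself has real rank at least
$N-1$.

\section{Proofs}

\subsection{Upper bounds}

The arguments in this subsection are standard. The treatment of prime powers
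goes back to Frankl and Wilson \cite{FW}, and for primes the method is that of
\cite{BM}. For a matrix $A$ and a function $g$, let $g[A]$ be the matrix with
entries $g(A_{xy})$.

\begin{lemma}
\label{lrank}
If $A$ has rank at most $r$ over a field and $g$ is a polynomial of degree at
most $k$ over this field, then $\rank g[A]\leq\binom{r+k}{k}$.
\end{lemma}

\noindent
{\bf Proof:}\, Write $A_{xy}=a_x\cdot b_y$ with vectors of length $r$. Each
column of $g[A]$ lists the values at the points $a_x$ of a polynomial of degree
at most $k$ in $r$ variables. These polynomials form a space of dimension
$\binom{r+k}{k}$. \hfill $\Box$

\begin{lemma}
\label{lperiod}
Let $q$ be a power of a prime $p$, and let $\varphi:\Z\to\F_p$ have period $q$.
There is a polynomial $g$ with rational coefficients and degree less than $q$
such that for every integer $t$, the value $g(t)$ is an integer congruent to
$\varphi(t)$ modulo $p$.
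\end{lemma}

\noindent
{\bf Proof:}\, In $\F_p[[\xi]]$ we have $(1+\xi)^{t+q}=(1+\xi)^t(1+\xi^q)$ for
every integer $t$. Hence for $0\leq j<q$ the function $\binom{t}{j}\bmod p$ has
period $q$ in $t$. The matrix $\big(\binom{t}{j}\big)_{0\leq t,j<q}$ is
triangular with ones on the diagonal, so these functions span all functions of
period $q$. \hfill $\Box$
\vspace{0.4cm}

\noindent
{\bf Proof of Theorem \ref{tpower}, upper bound:}\,
Let $d$ be a power of $p$ and let $S$ be non-commuting. Lift its members to
$\Z^{2n}$ and let $A$ be the integer matrix of their symplectic products. It
has rank at most $2n$, its diagonal is zero, and none of its other entries is
divisible by $d$. Let $g$ be the polynomial given by Lemma \ref{lperiod} for
the indicator function of the multiples of $d$. Then $g[A]$ is an integer
matrix congruent to the identity modulo $p$, so its determinant is nonzero. By
Lemma \ref{lrank}, $|S|\leq\binom{2n+d-1}{d-1}$. \hfill $\Box$
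\vspace{0.4cm}

\noindent
{\bf Proof of Proposition \ref{ptour}, upper bounds:}\,
If $d$ is even, reduction modulo $2$ gives $E_d(n)\leq N_2(n)\leq 2n+1$. Now
let $A$ be the skew-adjacency matrix of a tournament on $N$ vertices, and
suppose it has rank $r$ over $\F_p$. For $g(t)=1-t^2$ the matrix $g[A]$ is the
identity, so $N\leq\binom{r+2}{2}$ and $r=\Omega(\sqrt N)$. Taking $p$ to be a
prime divisor of $d$ gives $E_d(n)\leq\binom{2n+2}{2}$. \hfill $\Box$

\subsection{Lower bounds}

A matrix is {\em alternating} if it is skew-symmetric and has zero diagonal.
The following well-known fact turns alternating matrices of low rank into Pauli
operators on few qudits. See \cite{SY} for the realization of prescribed
commutation relations in general.

\begin{lemma}
\label{lreal}
Let $R$ be $\Z$ or $\F_p$, and let $A$ be an alternating $N\times N$ matrix of
rank $r$ over $R$. There are vectors $w_x,w'_x\in R^r$ such that the vectors
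$u_x=(w_x,w'_x)$ satisfy $[u_x,u_y]=A_{xy}$ for all $x,y$.
\end{lemma}

\noindent
{\bf Proof:}\, The quotient $R^N/\ker A$ is isomorphic to the image of $A$, and
hence to $R^r$. The bilinear form given by $A$ induces an alternating form on
it, whose matrix can be written as $C-C^T$. Let $w_x$ be the class of the
$x$-th standard basis vector and put $w'_x=C^Tw_x$. Then
$[u_x,u_y]=w'_x\cdot w_y-w_x\cdot w'_y=w_x^T(C-C^T)w_y=A_{xy}$.
\hfill $\Box$
\vspace{0.4cm}

Appending zeros to $w_x$ and $w'_x$ gives the same conclusion in $R^{2n}$ for
every $n\geq r$. The next two proofs use Theorem \ref{tmatrix}, which is proved
in Section \ref{smatrix}. It implies that if $C=C(m,L)$ is large enough, then
for all large $n$,
\begin{equation}
\label{einv}
r(N)\leq n\qquad\mbox{for}\qquad
N=\big\lfloor n^m\,2^{-C\Lambda(n)}\big\rfloor .
\end{equation}
Indeed, $N\leq n^m$, and so $\Lambda(N)=O_m(\Lambda(n))$.
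\vspace{0.4cm}

\noindent
{\bf Proof of Theorem \ref{tpower}, lower bound:}\,
Apply (\ref{einv}) with $L=m=d-1$. We get an alternating integer matrix of
order $N$ and rank at most $n$ whose entries off the diagonal have absolute
values between $1$ and $d-1$. The vectors given by Lemma \ref{lreal}, reduced
modulo $d$, have pairwise nonzero products. In particular they are distinct,
and they form a non-commuting set of size $N$. \hfill $\Box$
\vspace{0.4cm}

\noindent
{\bf Proof of Proposition \ref{ptour}, constructions:}\,
Let $d\geq 3$ be odd, and let $A$ be a matrix of rank $r(N)$ as in Theorem
\ref{tmatrix}, with $m=2$ and $L=(d+1)/2$. Every entry of $2A$ above the
diagonal is $d-1$ or $d+1$. Thus, modulo $d$, the matrix $2A$ is the
skew-adjacency matrix of a tournament. Lemma \ref{lreal} and (\ref{einv}) give
$E_d(n)\geq n^{2-o(1)}$. If $d=p$ is a prime, the rank of $2A$ over $\F_p$ is
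at most its real rank, which is $N^{1/2+o(1)}$. \hfill $\Box$
\vspace{0.4cm}

For Theorem \ref{tcomp} we need a cruder matrix in which the range of the
entries grows. We obtain it by comparing hashes of prefixes, as in randomized
protocols for comparing two integers \cite{Ni}. We then use the Chinese
remainder idea of Barrington, Beigel and Rudich \cite{BBR} and of Grolmusz
\cite{Gr}, with odd functions in order to preserve skew-symmetry.
\vspace{0.4cm}

\noindent
{\bf Proof of Theorem \ref{tcomp}:}\,
Let $k\geq 2$, $[k]=\{1,\ldots,k\}$ and $Q=3k^3$. For $i,j\in[k]$ choose
independent uniformly random functions $h_{ij}:[k]^{i-1}\to[Q]$. For
$x,y\in[k]^k$ put
$$
A_{xy}=\sum_{i,j\in[k]}
\mathbf{1}\big[h_{ij}(x_{<i})=h_{ij}(y_{<i})\big]\,\sgn(y_i-x_i),
$$
where $x_{<i}=(x_1,\ldots,x_{i-1})$. This matrix is alternating. Each of its
$k^2$ summands has at most $Qk$ distinct rows, so $\rank A\leq 3k^6$.

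Suppose $x$ and $y$ first differ in position $\ell$. The terms with $i<\ell$
vanish, and those with $i=\ell$ sum to $\pm k$. A term with $i>\ell$ is zero
unless its two hash values coincide. These coincidences are independent and
have probability $1/Q$ each, so the probability that at least $k$ of them occur
is at most
$$
\binom{k^2}{k}Q^{-k}\leq(ek/Q)^k<k^{-2k}.
$$
There are fewer than $k^{2k}$ pairs, and hence we can fix the functions so that
$1\leq|A_{xy}|\leq 2k-1$ whenever $x\neq y$.

Let $p_1,\ldots,p_s$ be the prime divisors of $d$, and let $q_i$ be the least
power of $p_i$ that is at least $(2k)^{1/s}$. Thus $q_i\leq d(2k)^{1/s}$. Since
$q_1\cdots q_s\geq 2k$, no entry of $A$ off the diagonal is divisible by all
the $q_i$. Define $\varphi_i:\Z\to\F_{p_i}$ as follows. If $p_i$ is odd,
$\varphi_i(t)$ is the sign of the residue of $t$ modulo $q_i$ in
$(-q_i/2,q_i/2)$. If $p_i=2$, it is $0$ when $q_i\mid t$ and $1$ otherwise. In
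both cases $\varphi_i$ is odd, has period $q_i$, and vanishes exactly on the
multiples of $q_i$. So $\varphi_i[A]$ is alternating over $\F_{p_i}$. By Lemmas
\ref{lperiod} and \ref{lrank} it is the reduction of an integer matrix of rank
at most
$$
\binom{3k^6+q_i}{q_i}\leq(3k^6+1)^{q_i},
$$
and this also bounds its rank $r_i$ over $\F_{p_i}$.

Apply Lemma \ref{lreal} to $\varphi_i[A]$, and lift the resulting vectors to
integer vectors $w_{i,x},w'_{i,x}$. Put
$$
u_x=\Big(w_{1,x},\ldots,w_{s,x},\;
\frac{d}{p_1}w'_{1,x},\ldots,\frac{d}{p_s}w'_{s,x}\Big).
$$
In $\Z_d$ we have $[u_x,u_y]=\sum_i(d/p_i)\,\varphi_i(A_{xy})$. The summands
lie in subgroups of the distinct prime orders $p_i$, so the sum vanishes only
if all the $\varphi_i(A_{xy})$ vanish, that is, only if $x=y$. We obtain a
non-commuting set of size $k^k$ on
$$
r_1+\cdots+r_s\leq 2^{O_d(k^{1/s}\log k)}
$$
qudits. For $k=\lfloor c'(\log n/\log\log n)^s\rfloor$, with $c'=c'(d)>0$ small
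enough, this number of qudits is at most $n$, and $k^k$ is as large as
claimed. \hfill $\Box$

\section{Skew-symmetric matrices of low rank}
\label{smatrix}

We first describe the idea. The rows and columns are indexed by binary words.
A comparison procedure applies $T$ random parity checks to the difference of
two words in order to locate the first block in which they differ. Its outputs
form a skew-symmetric matrix of rank about $2^T$, and it fails with probability
about $2^{-T}$. When we add up such matrices, a failure that outputs $0$ lowers
an entry above the diagonal by $1$, but a failure that outputs the wrong sign
lowers it by $2$. This alone would cost a factor of $2$ in the exponent.

To avoid this we average two procedures that start with the same list of checks
and read it from opposite ends. They output $0$ together, so their average is
an integer. When they do not output $0$ they have at most one check in common,
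so both give the wrong sign with probability only about $2^{-2T}$.
\vspace{0.4cm}

\noindent
{\bf Proof of Theorem \ref{tmatrix}:}\,
For the lower bound, let $A$ be a matrix as in the theorem, of rank $r$, and
put $g(t)=\prod_{j=0}^{m-1}(t-L+j)$. Then $g[A]$ is triangular with diagonal
entries $g(0)\neq 0$, and Lemma \ref{lrank} gives $N\leq\binom{r+m}{m}$.

For the upper bound, let $N$ be large and put
$$
b=\lceil\Lambda(N)\rceil,\qquad
M=\Big\lceil\frac{\log N}{b}\Big\rceil,\qquad
D=Mb,\qquad K=(2D)^M,
$$
$$
T=\Big\lceil\frac{D}{m}+\log(2LK)\Big\rceil .
$$
Then $\log N\leq D<\log N+b$ and $\log K=O(b)=o(D)$. In particular
$T+1\leq 2D$, and hence $(T+1)^M\leq K$. We construct a matrix indexed by
$\F_2^D$, ordered lexicographically. Any principal submatrix of order $N$ will
then do.

Split each word into $M$ consecutive blocks of $b$ bits. For $z\neq 0$ let
$\ell(z)$ be the index of the first nonzero block of $z$. A {\em check of depth
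$h$}, for $0\leq h\leq M$, is a linear form on $\F_2^D$ that involves only the
first $h$ blocks. The only check of depth $0$ is the zero form. If $h<\ell(z)$,
every check of depth $h$ vanishes at $z$. If $h\geq\ell(z)$, the value at $z$
of a uniformly random check of depth $h$ is a uniformly random bit.
\vspace{0.3cm}

\noindent
{\em The two procedures.}\,
For $\sigma\in\{1,2\}$, $1\leq t\leq T$ and $0\leq h\leq M$, let
$\lambda_{\sigma,t,h}$ be a uniformly random check of depth $h$. These are
chosen independently, except for the identifications
\begin{equation}
\label{erev}
\lambda_{2,t,M}=\lambda_{1,T+1-t,M}\qquad(1\leq t\leq T).
\end{equation}
Given $x,y\in\F_2^D$, put $z=x+y$. Procedure $\sigma$ starts with $h=M$. In
step $t=1,\ldots,T$ it evaluates $\lambda_{\sigma,t,h}(z)$, and if the value is
$1$ it decreases $h$ by one. Its output $P_\sigma(x,y)$ is defined from the
final value of $h$ as follows.
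\begin{enumerate}
\item[(i)] If $h=M$, the output is $0$.
\item[(ii)] If $h<M$ and the words $x,y$ differ in block $h+1$, the output is
$1$ if this block is lexicographically smaller in $x$ than in $y$, and $-1$
otherwise.
\item[(iii)] If $h<M$ and the words agree in block $h+1$, let $\lambda$ be the
first check that had value $1$, so that $\lambda(x)\neq\lambda(y)$. The output
is $1$ if $\lambda(x)=0$, and $-1$ otherwise.
\end{enumerate}

The steps of a run depend only on $z$, and exchanging $x$ and $y$ negates the
output. Hence $P_1$ and $P_2$ are skew-symmetric. By (\ref{erev}), each
procedure outputs $0$ exactly when all the checks $\lambda_{1,t,M}$ vanish at
$z$. So either both outputs are $0$ or both are $\pm1$, and
$$
B=\tfrac12(P_1+P_2)
$$
is a skew-symmetric matrix with entries in $\{-1,0,1\}$.
\vspace{0.3cm}

\noindent
{\em The rank.}\,
The {\em transcript} of a run is the word $c\in\{0,1\}^T$ of the values it
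finds. It has at most $M$ ones, so there are at most $(T+1)^M\leq K$ possible
transcripts. The word $c$ determines the value of $h$ in every step, and hence
the checks $\mu_1,\ldots,\mu_T$ used by procedure $\sigma$. The run on $(x,y)$
has transcript $c$ if and only if $\mu_t(x)+\mu_t(y)=c_t$ for all $t$.

Write $P_\sigma=\sum_c P_{\sigma,c}$, where $P_{\sigma,c}$ agrees with
$P_\sigma$ on the pairs with transcript $c$ and is zero elsewhere. We have
$P_{\sigma,0}=0$. For $c\neq 0$, row $x$ of $P_{\sigma,c}$ is determined by the
$T$ bits $\mu_t(x)$ and by one block of $x$, whose index depends only on $c$.
So this matrix has at most $2^{T+b}$ distinct rows. For every choice of the
checks we therefore have
\begin{equation}
\label{erank}
\rank B\leq 2K\,2^{T+b}.
\end{equation}
\vspace{0.1cm}

\noindent
{\em The errors.}\,
Fix $z\neq 0$. Checks of depth less than $\ell(z)$ vanish at $z$, so
$h\geq\ell(z)-1$ throughout a run. Say that the run {\em succeeds} if it ends
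with $h=\ell(z)-1$, and that it {\em fails} otherwise. If $x<y$ and $x+y=z$,
then a successful run outputs $1$, by rule (ii). Define
$$
e(z)=
\begin{cases}
0 & \mbox{if both runs succeed,}\\
2 & \mbox{if both runs fail and their transcripts are nonzero,}\\
1 & \mbox{otherwise.}
\end{cases}
$$
If $e(z)=1$, then either exactly one run succeeds or both output $0$.
Consequently
\begin{equation}
\label{eentry}
1-e(x+y)\leq B_{xy}\leq 1\qquad\mbox{for all }x<y.
\end{equation}

Put $\rho=2K\,2^{-T}$. We claim that
\begin{equation}
\label{etail}
\Pr[e(z)\geq a]\leq\rho^a\qquad\mbox{for every integer }a\geq 0.
\end{equation}
Only $a=1$ and $a=2$ need a proof. As $z$ is fixed, whether a run fails is
determined by its transcript. The $T$ checks prescribed by a fixed failing
transcript are independent, and all have depth at least $\ell(z)$. Thus this
transcript occurs with probability $2^{-T}$. Summing over the transcripts and
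the two procedures proves the case $a=1$.

For $a=2$, fix a nonzero failing transcript for each procedure, and let their
first ones be in positions $\tau_1$ and $\tau_2$. By (\ref{erev}), the checks
of depth $M$ that they prescribe are the forms $\lambda_{1,t,M}$ with
$$
1\leq t\leq\tau_1\qquad\mbox{and}\qquad T+1-\tau_2\leq t\leq T,
$$
respectively. If both transcripts occur, then $\tau_1$ is the smallest $t$ with
$\lambda_{1,t,M}(z)=1$, and $T+1-\tau_2$ is the largest. So we may assume that
$\tau_1\leq T+1-\tau_2$, and then the two ranges have at most one common
element. No check of smaller depth is shared. The two transcripts therefore
prescribe the values at $z$ of at least $2T-1$ independent checks of depth at
least $\ell(z)$, and they occur together with probability at most $2^{1-2T}$.
Summing over the pairs of transcripts gives
$\Pr[e(z)=2]\leq 2K^2\,2^{-2T}\leq\rho^2$. This proves (\ref{etail}).
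\vspace{0.3cm}

\noindent
{\em The matrix.}\,
Repeat the construction $L$ times independently, obtaining matrices
$B_1,\ldots,B_L$ and functions $e_1,\ldots,e_L$. If $\sum_je_j(z)\geq m$, then
there are nonnegative integers $a_1,\ldots,a_L$ with sum $m$ such that
$e_j(z)\geq a_j$ for all $j$. There are at most $L^m$ such sequences. By
(\ref{etail}), independence and the choice of $T$,
$$
\Pr\Big[\sum_{j=1}^Le_j(z)\geq m\Big]\leq(L\rho)^m
=\big(2LK\,2^{-T}\big)^m\leq 2^{-D}.
$$
As there are only $2^D-1$ nonzero words, we can fix all the checks so that
$\sum_je_j(z)\leq m-1$ for every $z\neq 0$.

The matrix $A=B_1+\cdots+B_L$ is skew-symmetric and has integer entries. By
(\ref{eentry}), $L-m+1\leq A_{xy}\leq L$ for all $x<y$. Since
$2^T\leq 4LK\,2^{D/m}$, it follows from (\ref{erank}) that
$$
\rank A\leq 8L^2K^2\,2^b\,2^{D/m}\leq N^{1/m}\,2^{O_{m,L}(\Lambda(N))},
$$
as required. \hfill $\Box$

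\section{Concluding remarks and open problems}

\begin{itemize}
\item
Theorem \ref{tpower} determines the exponent of $N_d(n)$ for prime powers, but
not its exact order. We do not know whether $N_d(n)=\Theta(n^{d-1})$, even for
$d=3$ or $d=4$. Nor do we know whether the factor $2^{O(\Lambda(N))}$ in
Theorem \ref{tmatrix} can be replaced by a constant when $m\geq 2$.

\item
When $d$ is not a prime power we have shown that the growth is superpolynomial,
but its rate remains undetermined. Write $[u,v]=u\cdot Jv$. The pairs $(u,Ju)$,
with $u$ in a non-commuting set, form a matching vector family in $\Z_d^{2n}$
in the sense of \cite{DGY}. Hence every upper bound for these families applies
to $N_d(n)$. The bound in Theorem \ref{tcomp} has the same form as the one
Grolmusz \cite{Gr} obtained without the requirement of skew-symmetry.

\item
The group $\Z_d$ can be replaced by any nontrivial finite abelian group $H$.
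Let $N_H(n)$ be the largest size of a set $S\subseteq\Z^{2n}$ for which some
alternating bi-additive map $\Z^{2n}\times\Z^{2n}\to H$ is nonzero on all pairs
of distinct members of $S$. If $|H|$ is not a prime power then $H$ contains
$\Z_{pp'}$ for two distinct primes $p,p'$, and $N_H(n)$ is superpolynomial by
Theorem \ref{tcomp}. If $H=\Z_{d_1}\oplus\cdots\oplus\Z_{d_h}$ is a $p$-group
then
$$
N_H(n)=n^{k-o(1)},\qquad\mbox{where}\quad k=\sum_{i=1}^h(d_i-1).
$$
For the upper bound, lift the $h$ components of the map to integer forms, and
multiply the $h$ polynomials used for them in the proof of Theorem
\ref{tpower}. The product has degree at most $k$ in the first vector and gives
the identity matrix modulo $p$, so $|S|\leq\binom{2n+k}{k}$. For the lower
bound, take the Cartesian product of $h$ non-commuting sets, the $i$-th one on
$\lfloor n/h\rfloor$ qudits of dimension $d_i$. By a theorem of Olson
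\cite{Ol}, the exponent $k$ is one less than the Davenport constant of $H$.

\item
Our constructions are probabilistic. Is there an algebraic construction of
tournaments on $N$ vertices whose skew-adjacency matrices have rank
$N^{1/2+o(1)}$ over $\F_3$? The Paley tournaments in the introduction give
$N^{\log_3 2}$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBR}
D. A. Mix Barrington, R. Beigel and S. Rudich,
Representing Boolean functions as polynomials modulo composite numbers,
Comput. Complexity 4 (1994), 367--382.

\bibitem{Be}
E. A. Bertram,
Some applications of graph theory to finite groups,
Discrete Math. 44 (1983), 31--43.

\bibitem{BM}
A. Blokhuis and G. E. Moorhouse,
Some $p$-ranks related to orthogonal spaces,
J. Algebraic Combin. 4 (1995), 295--316.

\bibitem{Ch}
A. Y. M. Chin,
On non-commuting sets in an extraspecial $p$-group,
J. Group Theory 8 (2005), 189--194.

\bibitem{DGY}
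Z. Dvir, P. Gopalan and S. Yekhanin,
Matching vector codes,
SIAM J. Comput. 40 (2011), 1154--1178.

\bibitem{FW}
P. Frankl and R. M. Wilson,
Intersection theorems with geometric consequences,
Combinatorica 1 (1981), 357--368.

\bibitem{Gr}
V. Grolmusz,
Superpolynomial size set-systems with restricted intersections mod 6 and
explicit Ramsey graphs,
Combinatorica 20 (2000), 71--86.

\bibitem{Ni}
N. Nisan,
The communication complexity of threshold gates,
in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol. 1,
J\'anos Bolyai Math. Soc., 1993, 301--315.

\bibitem{Ol}
J. E. Olson,
A combinatorial problem on finite abelian groups I,
J. Number Theory 1 (1969), 8--10.

\bibitem{SB}
R. Sarkar and E. van den Berg,
On sets of commuting and anticommuting Paulis,
arXiv:1909.08123.

\bibitem{SY}
R. Sarkar and T. J. Yoder,
The qudit Pauli group: non-commuting pairs, non-commuting sets, and structure
theorems, Quantum 8 (2024), 1307; arXiv:2302.07966.

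\end{thebibliography}

\end{document}
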